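\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}

\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[Chromatic numbers of curve graphs]{Curve graphs and RAAGs of exponential chromatic number in mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\begin{abstract}
We prove that the chromatic number of the curve graph of a surface of genus $g$ grows exponentially in $g$.
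Gaster, Greene and Vlamis had bounded it between a multiple of $g\log g$ and $g\cdot 4^{g}$.
We also show that exponential growth occurs among induced subgraphs of any prescribed girth.
Hence the mapping class group contains right-angled Artin groups whose defining graphs have large girth and chromatic number exponential in the genus.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are simple.
We write $\chi(\Gamma)$ for the {\it chromatic number} of a graph $\Gamma$, and the {\it girth} of $\Gamma$ is the length of its shortest cycle.
A finite graph $\Gamma$ determines the {\it right-angled Artin group}
\[
A(\Gamma)=\langle V(\Gamma)\mid [v,w]=1 \text{ whenever } \{v,w\}\in E(\Gamma)\rangle ,
\]
which is the group $G(\bar{\Gamma})$ in the notation of \cite{Katayama-Kuno18}.
Let $S_{g,p}$ be the oriented surface of genus $g$ with $p$ punctures, let $S_g=S_{g,0}$, and let $\Mod(S_{g,p})$ be its {\it mapping class group}.
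We always assume $g\geq 2$.
The {\it curve graph} $\cC(S_{g,p})$ has a vertex for each isotopy class of essential simple closed curves, and two distinct vertices are adjacent when they have disjoint representatives.
If $\Gamma$ is a finite induced subgraph of $\cC(S_{g,p})$, then high powers of the corresponding Dehn twists generate a copy of $A(\Gamma)$, by a theorem of Koberda \cite[Theorem 1.1]{Koberda12}.
This led Kim--Koberda \cite[Question 1.1]{Kim-Koberda14} to the following problem.

\begin{problem}\label{embedding_problem}
For which finite graphs $\Gamma$ does $A(\Gamma)$ embed in $\Mod(S_{g,p})$?
\end{problem}

Several numerical obstructions are known.
Birman--Lubotzky--McCarthy \cite{BLM83} bounded the size of the cliques of $\Gamma$, and Bering--Conant--Gaster \cite{BCG18} bounded its nested complexity length.
Katayama--Kuno \cite{Katayama-Kuno18} found the longest path whose complement can occur, and applied this to virtual embeddings between mapping class groups (see also \cite{Katayama-Kuno22}).
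Each of these three bounds is linear in $g$ and $p$.
Kim--Koberda \cite{Kim-Koberda14} found an obstruction of a different nature, which excludes some graphs of arbitrarily large girth.
They bounded $\chi(\Gamma)$ in terms of $\chi(\cC(S_{g,p}))$, which is finite by Bestvina--Bromberg--Fujiwara \cite{BBF15}.
The strength of this obstruction depends on the answer to a basic question about curves on surfaces.

\begin{problem}\label{chromatic_problem}
How fast does $\chi(\cC(S_g))$ grow with $g$? Is the growth polynomial or exponential?
\end{problem}

The closest earlier work is that of Gaster--Greene--Vlamis \cite{GGV18}.
They proved that
\begin{equation}\label{GGV}
g\log g\ \lesssim\ \chi(\cC(S_g))\ \leq\ g\cdot 4^{g},
\end{equation}
and to our knowledge these are the best previous bounds.
They also showed that the separating curves on a surface of Euler characteristic $-m$ need $\Theta(m\log m)$ colors, and that the curves in one non-zero homology class of $S_g$ need exactly $g-1$.
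The exponential factor in \eqref{GGV} comes from using different colors for different homology classes modulo $2$.
Our first theorem answers Problem \ref{chromatic_problem}: an exponential factor cannot be avoided.

\begin{theorem}\label{main_chromatic}
There is a constant $c>1$ such that
\[
\chi(\cC(S_{g,p}))\geq c^{g}
\]
for all $g\geq 2$ and $p\geq 0$.
Moreover, the ratio of $\log\chi(\cC(S_{g,p}))$ to $g+\log(p+1)$ lies between two positive absolute constants.
\end{theorem}

The largest clique in $\cC(S_g)$ has only $3g-3$ vertices.
In fact, the exponential growth does not depend on cliques, or on short cycles at all.

\begin{theorem}\label{main_girth}
For every $M\geq 3$ there is a constant $c_M>1$ with the following property.
For all sufficiently large $g$ and all $p\geq 0$, the graph $\cC(S_{g,p})$ has a finite induced subgraph with girth greater than $M$ and chromatic number at least $c_M^{g}$.
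\end{theorem}

We now return to Problem \ref{embedding_problem}.
Let $N_M(g)$ be the largest chromatic number of a finite graph $\Gamma$ of girth greater than $M$ such that $A(\Gamma)$ embeds in $\Mod(S_g)$.
Define $N^{\mathrm{tw}}_M(g)$ in the same way, allowing only embeddings which send the vertices to powers of Dehn twists.

\begin{corollary}\label{raag_corollary}
Fix $M\geq 3$. For all sufficiently large $g$, the following hold.
\begin{enumerate}
\item[(1)] $c_M^{g}\leq N^{\mathrm{tw}}_M(g)\leq g\cdot 4^{g}$.
\item[(2)] $c_M^{g}\leq N_M(g)\leq (g\cdot 4^{g}+1)^{3g-3}$.
\end{enumerate}
\end{corollary}

The new part of this corollary is the lower bound.
It shows that the threshold in the obstruction of Kim--Koberda is at least exponential in the genus, even for the graphs of large girth to which they applied it.

Colorings also enter the embedding of the mapping class group into a product of hyperbolic spaces in \cite{BBF15}.
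There the subsurfaces, including the annuli, are divided into finitely many families in which any two members overlap, and each family gives one factor.
Such a division colors the curve graph, so by Theorem \ref{main_chromatic} it must have at least $c^g$ families.

\begin{remark}
The constants given by our proofs are very close to $1$, and we do not determine the base of the exponential growth.
We also do not know whether $\log N_M(g)$ is linear in $g$.
\end{remark}

We briefly describe the method.
Our curves run through a chain of $t$ subsurfaces of bounded genus, and choose one of finitely many routes in each.
One would like the chromatic number to be multiplied by a constant at each step.
The difficulty is that two disjoint curves cannot exchange sides while they run parallel, and this couples choices which are far apart in the chain.
We use the eigenvalue bound of Hoffman and Lov\'asz \cite{Lovasz79}, and make the coupling small by Hilbert's inequality.
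Linearly ordered graphs with edges on many scales are used for a similar purpose in \cite{CMM07}.
The main new step is Proposition \ref{positivity}, where weights given by Catalan numbers absorb all the remaining coupling terms.
To obtain large girth we combine this with the deletion method of Erd\H{o}s \cite{Erdos59} and an algorithm of Kleitman--Winston \cite{Kleitman-Winston82}.

The curves are constructed in Section \ref{chain_section}, and the eigenvalue estimate is the subject of Section \ref{positivity_section}.
Section \ref{proof_section} contains the proofs of Theorems \ref{main_chromatic} and \ref{main_girth}.
In Section \ref{raag_section} we deduce Corollary \ref{raag_corollary}.

\section{Chains of blocks on surfaces}\label{chain_section}

In this section we define a family of finite graphs and realize them by curves.

\begin{definition}
A {\it block} is a triple $B=(H,<_1,<_2)$, where $H$ is a finite graph with vertex set $Z$, $|Z|\geq 2$, and $<_1$, $<_2$ are total orders on $Z$.
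For $i=1,2$, let $\eps_i(z,z')$ be $1$, $-1$ or $0$ according as $z<_i z'$, $z'<_i z$ or $z=z'$.

For $x,y\in Z^t$, put $\Delta(x,y)=\{s\mid x_s\neq y_s\}$.
Suppose that $x\neq y$, write $\Delta(x,y)=\{s_1<\cdots<s_r\}$, and consider the following conditions.
\begin{enumerate}
\item[(a)] $\{x_s,y_s\}$ is an edge of $H$ for every $s\in\Delta(x,y)$.
\item[(b)] $\eps_2(x_{s_i},y_{s_i})=\eps_1(x_{s_{i+1}},y_{s_{i+1}})$ for $1\leq i<r$.
\end{enumerate}
Both are symmetric in $x$ and $y$.
The {\it strong power} $H^{\boxtimes t}$ is the graph on $Z^t$ whose edges are the pairs satisfying (a).
The {\it chain graph} $\Lambda_t(B)$ is the graph on $Z^t$ whose edges are the pairs satisfying (a) and (b).
\end{definition}

\begin{proposition}\label{realization}
Let $B$ be a block with $k$ vertices, let $t\geq 1$, and suppose that $g\geq 2tk^2$.
Then for every $p\geq 0$ there are distinct vertices $\gamma_x$ {\rm(}$x\in Z^t${\rm)} of $\cC(S_{g,p})$ such that the following hold.
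\begin{enumerate}
\item[(1)] If $x$ and $y$ are adjacent in $\Lambda_t(B)$, then $\gamma_x$ and $\gamma_y$ are adjacent.
\item[(2)] If $\gamma_x$ and $\gamma_y$ are adjacent, then $x$ and $y$ are adjacent in $H^{\boxtimes t}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take squares $Q_0,\ldots,Q_t$.
For $1\leq s\leq t$ and $z\in Z$, attach a horizontal band $\beta_{s,z}$ from the right side of $Q_{s-1}$ to the left side of $Q_s$, preserving the upward direction.
Read from bottom to top, the bands $\beta_{s,z}$ are attached to $Q_{s-1}$ in the order $<_1$ and to $Q_s$ in the order $<_2$.

Next, for each $s$ and each pair of distinct non-adjacent vertices $z,z'$ of $H$, plumb $\beta_{s,z}$ and $\beta_{s,z'}$ once.
This means that we identify a square of full width in one band with such a square in the other, by a quarter turn.
These squares are chosen disjoint from each other and from the ends of the bands.
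The result is a compact oriented surface $F$ in which every band is embedded.
If $z$ and $z'$ are adjacent in $H$, then $\beta_{s,z}$ and $\beta_{s,z'}$ are disjoint.

Let $\Sigma$ be obtained by gluing $F$ to its mirror image along the left side of $Q_0$ and the right side of $Q_t$.
For $x\in Z^t$, let $\alpha_x\subset F$ be an embedded arc which crosses
\[
Q_0,\ \beta_{1,x_1},\ Q_1,\ \ldots,\ \beta_{t,x_t},\ Q_t
\]
from left to right.
Let $\gamma_x\subset\Sigma$ be the union of $\alpha_x$ and its mirror image.
The surface $\Sigma$ is a thickening of a graph, whose vertices correspond to the squares $Q_s$, the plumbing squares and their mirror images.
The curves $\gamma_x$ follow distinct embedded cycles of this graph.
Hence their classes in $H_1(\Sigma;\mathbb{Z}/2)$ are distinct and non-zero.

If $H$ has $\nu$ non-adjacent pairs, then $F$ has Euler characteristic $t+1-tk-t\nu$.
Therefore $\pi_1(\Sigma)$ is free of rank $1+2t(k-1+\nu)\leq 2tk^2$.
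This rank is the genus of the double of $\Sigma$ along its whole boundary.
By adding handles and punctures to the second half of the double, we embed $\Sigma$ in $S_{g,p}$.
Collapsing the new handles and folding the double gives a retraction $S_{g}\rightarrow\Sigma$.
It follows that $\pi_1(\Sigma)$ injects into $\pi_1(S_{g,p})$, and that the $\gamma_x$ have distinct non-zero classes in $H_1(S_g;\mathbb{Z}/2)$.
In particular, they are distinct vertices of $\cC(S_{g,p})$.

(1) Let $x$ and $y$ be adjacent in $\Lambda_t(B)$, with $\Delta(x,y)=\{s_1<\cdots<s_r\}$.
For $0\leq s\leq t$, put
\[
h_s=\begin{cases}
\eps_1(x_{s_1},y_{s_1}) & (s<s_1),\\
\eps_2(x_{s_i},y_{s_i})=\eps_1(x_{s_{i+1}},y_{s_{i+1}}) & (s_i\leq s<s_{i+1}),\\
\eps_2(x_{s_r},y_{s_r}) & (s\geq s_r).
\end{cases}
\]
In $Q_s$, we draw $\alpha_x$ below $\alpha_y$ if $h_s=1$, and above it if $h_s=-1$.
If $x_s=y_s$, then $h_{s-1}=h_s$, and the two arcs can run parallel in their common band.
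If $x_s\neq y_s$, then the two bands are disjoint by (a).
They leave $Q_{s-1}$ in the order prescribed by $h_{s-1}$ and enter $Q_s$ in the order prescribed by $h_s$.
Thus $\alpha_x$ and $\alpha_y$ can be drawn disjointly, and so can $\gamma_x$ and $\gamma_y$.

(2) Suppose that $x_s$ and $y_s$ are distinct and non-adjacent for some $s$.
Then $\gamma_x$ and $\gamma_y$ cross in a plumbing square.
The universal cover of $\Sigma$ is a thickened planar tree.
The lifts of the two curves through a lift of this square follow two lines of the tree, which leave the corresponding vertex along four distinct edges in alternating order.
Their ends are therefore linked, and the curves cannot be made disjoint in $\Sigma$.

Put the two curves in minimal position in $\Sigma$.
A bigon between them in $S_{g,p}$ would not lie in $\Sigma$, so it would contain a component of $\partial\Sigma$.
This is impossible because $\pi_1(\Sigma)$ injects.
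By the bigon criterion \cite[Proposition 1.7]{Farb-Margalit12}, $\gamma_x$ and $\gamma_y$ are not adjacent.
\end{proof}

\section{Positive matrices on chain graphs}\label{positivity_section}

We write $\|\cdot\|$ for the operator norm, and $X\succeq Y$ when $X-Y$ is symmetric and positive semidefinite.
The all-ones vector is $\one$, and the indicator vector of a set $U$ is $\one_U$.

\begin{definition}
A {\it weight} on a block $B$ is a symmetric matrix $a$, indexed by $Z$, whose entries are non-negative and vanish outside the edges of $H$.
In particular, its diagonal is zero.
Using entrywise products, we put
\[
u=\eps_2\, a,\qquad v=\eps_1\, a,\qquad b=\eps_1\eps_2\, a.
\]
The matrices $u$ and $v$ are antisymmetric, and $b$ is symmetric.
The weight is {\it $\lambda$-balanced} if
\[
a\succeq -\lambda I\quad\text{and}\quad \|u\|,\|v\|,\|b\|\leq\lambda .
\]
\end{definition}

Let $C_0=1,C_1=1,C_2=2,\ldots$ be the Catalan numbers.
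They satisfy $C_\ell\leq C_{\ell+1}\leq 4^{\ell}$.
The series $C(z)=\sum_\ell C_\ell z^\ell$ satisfies $C=1+zC^2$, and hence
\begin{equation}\label{catalan}
C^{-1}=1-zC,\qquad \sum_{j\geq 0}C\,(zC)^j=C^2=\sum_{\ell\geq 0}C_{\ell+1}z^\ell .
\end{equation}
A subset $S=\{s_1<\cdots<s_r\}$ of $\{1,\ldots,t\}$ leaves $r+1$ gaps, of lengths
\[
\ell_0=s_1-1,\qquad \ell_i=s_{i+1}-s_i-1,\qquad \ell_r=t-s_r .
\]
Put $w(S)=C_{\ell_0}C_{\ell_1}\cdots C_{\ell_r}$ and $w(\emptyset)=C_t$.
By \eqref{catalan}, we have
\begin{equation}\label{total_weight}
\sum_{S}w(S)=C_{t+1}\leq 4^t .
\end{equation}

Given a weight $a$, we define a matrix $P_t$ indexed by $Z^t$.
If $\Delta(x,y)=S=\{s_1<\cdots<s_r\}$, then
\begin{equation}\label{def_P}
P_t(x,y)=w(S)\prod_{s\in S}a(x_s,y_s)\prod_{i=1}^{r-1}\bigl(1+\eps_2(x_{s_i},y_{s_i})\,\eps_1(x_{s_{i+1}},y_{s_{i+1}})\bigr).
\end{equation}
This matrix is symmetric and has non-negative entries.
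Its diagonal entries are equal to $C_t$, and its other entries vanish outside the edges of $\Lambda_t(B)$.
The following is the key property of $P_t$.

\begin{proposition}\label{positivity}
If $a$ is $1$-balanced, then $P_t\succeq (I+a)^{\otimes t}\succeq 0$ for all $t\geq 1$.
\end{proposition}

\begin{proof}
We compute in the algebra of formal sums $\sum_{t\geq 0}X_t$, where $X_t$ is a matrix indexed by $Z^t$ and has degree $t$.
The multiplication is the Kronecker product.
The unit $1$ has degree $0$, while $a$, $u$, $v$, $b$ and the identity matrix $e$ indexed by $Z$ have degree $1$.
Put $\mathbf{C}=C(e)$ and $P_0=1$.

Expand the last product in \eqref{def_P}.
For each $i$ we choose either the term $1$, in which case we cut $S$ between $s_i$ and $s_{i+1}$, or the term $\eps_2\eps_1$.
This divides $S$ into {\it clusters} of consecutive elements, and the resulting term is a Kronecker product with the following factors.
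\begin{enumerate}
\item[$\bullet$] A position outside $S$ contributes $e$.
\item[$\bullet$] A cluster with one element contributes $a$.
\item[$\bullet$] In a longer cluster, the first element contributes $u$, the last contributes $v$, and every other element contributes $b$.
\end{enumerate}
Since $a$, $u$, $v$ and $b$ have zero diagonal, this Kronecker product vanishes at $(x,y)$ unless $\Delta(x,y)=S$, as it should.
A gap of length $\ell$ carries the weight $C_\ell$, so the sum over the possible lengths of one gap is $\mathbf{C}$.
The sum over the possible shapes of one cluster is therefore
\[
\mathbf{F}=a+u\,\mathbf{T}\,v,\qquad\text{where}\quad \mathbf{T}=\sum_{j\geq 0}\mathbf{C}\,(b\,\mathbf{C})^j .
\]
Summing over the number of clusters and using \eqref{catalan}, we obtain
\[
\sum_{t\geq 0}P_t=\sum_{m\geq 0}\mathbf{C}\,(\mathbf{F}\,\mathbf{C})^m=(\mathbf{C}^{-1}-\mathbf{F})^{-1}=\sum_{m\geq 0}(e\,\mathbf{C}+\mathbf{F})^m .
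\]
Let $K_L$ and $T_L$ be the parts of degree $L$ of $e\,\mathbf{C}+\mathbf{F}$ and $\mathbf{T}$, respectively.
We have shown that
\begin{equation}\label{composition}
P_t=\sum_{\substack{m\geq 1,\ L_1,\ldots,L_m\geq 1\\ L_1+\cdots+L_m=t}}K_{L_1}\otimes\cdots\otimes K_{L_m},
\end{equation}
where
\[
K_1=I+a,\qquad K_L=C_{L-1}I+u\otimes T_{L-2}\otimes v\quad (L\geq 2).
\]

We claim that every $K_L$ is positive semidefinite.
For $L=1$ this is part of the hypothesis.
The matrix $T_\ell$ is a non-negative combination of Kronecker products of copies of $e$ and $b$, so it is symmetric.
As $\|b\|\leq 1$, its norm is at most the coefficient of $z^\ell$ in $\sum_j C(zC)^j$, which is $C_{\ell+1}$.
Hence $u\otimes T_{L-2}\otimes v$ has norm at most $C_{L-1}$.
It is symmetric because $u$ and $v$ are both antisymmetric.
This proves the claim.

Thus every term in \eqref{composition} is positive semidefinite, and one of the terms is $(I+a)^{\otimes t}$.
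\end{proof}

\begin{corollary}\label{hoffman}
Suppose that $B$ has a $1$-balanced weight whose row sums are all at least $7$.
Then $\chi(\Lambda_t(B))\geq 2^t$ for all $t\geq 1$.
\end{corollary}

\begin{proof}
Let $n=|Z|^t$, and let $U_1,\ldots,U_q$ be the color classes of a proper coloring.
No class contains an edge, so $\langle P_t\one_{U_i},\one_{U_i}\rangle=C_t|U_i|$.
Proposition \ref{positivity} and the Cauchy--Schwarz inequality give
\[
8^t n\leq\langle P_t\one,\one\rangle=\Bigl\|\sum_{i}P_t^{1/2}\one_{U_i}\Bigr\|^2\leq q\sum_i\langle P_t\one_{U_i},\one_{U_i}\rangle=q\,C_t\,n\leq q\,4^t n .
\]
Hence $q\geq 2^t$.
\end{proof}

It remains to find a weight whose row sums are large compared with $\lambda$.

\begin{lemma}\label{hilbert}
Let $N\geq 4$ and $\rho=2\sum_{j=1}^{N-1}1/j$.
There is a block $B_0$ with $N^2$ vertices and a $\pi\rho$-balanced weight $a_0$ on $B_0$, such that the entries of $a_0$ are at most $1$ and its row sums lie in $[\rho^2/4,\rho^2]$.
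\end{lemma}

\begin{proof}
Let $h$ and $\tilde h$ be the $N\times N$ matrices with zero diagonal and with
\[
h(i,j)=\frac{1}{|j-i|},\qquad \tilde h(i,j)=\frac{1}{j-i}\qquad (i\neq j).
\]
The row sums of $h$ lie in $[\rho/2,\rho]$, so $\|h\|\leq\rho$.
Both are Toeplitz matrices.
For $0<\theta<2\pi$, their symbols are
\[
2\sum_{j\geq 1}\frac{\cos j\theta}{j}=-2\log\Bigl(2\sin\frac{\theta}{2}\Bigr),\qquad
2\sqrt{-1}\sum_{j\geq 1}\frac{\sin j\theta}{j}=\sqrt{-1}\,(\pi-\theta).
\]
By Parseval's identity, $h\succeq-(2\log 2)I\succeq-\pi I$ and $\|\tilde h\|\leq\pi$.
The latter estimate is Hilbert's inequality.

Let $H$ be the complete graph on $Z_0=\{1,\ldots,N\}^2$.
For $i=1,2$, let $<_i$ be the lexicographic order which compares the $i$-th coordinates first.
Put $a_0=h\otimes h$.
An entry of $a_0$ vanishes unless both coordinates differ, and therefore
\[
u=h\otimes\tilde h,\qquad v=\tilde h\otimes h,\qquad b=\tilde h\otimes\tilde h .
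\]
Since $\rho\geq\pi$, these matrices have norm at most $\pi\rho$.
The eigenvalues of $h$ lie in $[-\pi,\rho]$, so $a_0\succeq-\pi\rho I$.
The bounds on the entries and the row sums follow from those for $h$.
\end{proof}

\section{Proofs of Theorems \ref{main_chromatic} and \ref{main_girth}}\label{proof_section}

\begin{proof}[Proof of Theorem \ref{main_chromatic}]
In Lemma \ref{hilbert}, choose $N$ so that $\rho\geq 28\pi$, and put $k=N^2$.
The weight $a_0/(\pi\rho)$ is $1$-balanced, and its row sums are at least $7$.
Let $t=\lfloor g/(2k^2)\rfloor$.
By Proposition \ref{realization} (1) and Corollary \ref{hoffman}, we have
\[
\chi(\cC(S_{g,p}))\geq\max\{2,2^t\}\geq 2^{(t+1)/2}\geq 2^{g/(4k^2)} .
\]
This proves the first assertion.
A pants decomposition is a clique with $3g-3+p\geq p+1$ vertices, so the lower bound in the second assertion follows as well.

We turn to the upper bound.
By \cite{GGV18}, the separating curves can be colored with $O(m\log m)$ colors, where $m=2g-2+p$.
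For the non-separating curves we use new colors.
In each non-separating isotopy class on $S_g$, fix an oriented curve $\alpha_0$ which avoids the punctures.
If a curve $\alpha$ on $S_{g,p}$ is isotopic to $\alpha_0$ in $S_g$, choose a homotopy from $\alpha_0$ to $\alpha$ in $S_g$, and let $n(\alpha)$ be the sum of its degrees over the $p$ punctures.
Every map from a torus to $S_g$ has degree zero, so $n(\alpha)$ depends only on the isotopy class of $\alpha$ in $S_{g,p}$.
We color $\alpha$ by the color of its image in $\cC(S_g)$ together with $n(\alpha)$ modulo $p+1$.

Two adjacent non-separating vertices either have adjacent images in $\cC(S_g)$, or cobound an annulus containing between $1$ and $p$ punctures.
In both cases their colors differ.
By \eqref{GGV}, we conclude that
\[
\chi(\cC(S_{g,p}))\leq (p+1)\,g\,4^g+O(m\log m),
\]
and the logarithm of the right-hand side is $O(g+\log(p+1))$.
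\end{proof}

For Theorem \ref{main_girth}, we first replace $B_0$ by a block of large girth.
We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp12} in the following form.
Let $Y_j$ be finitely many independent real random $n\times n$ matrices with mean zero and $\|Y_j\|\leq 1$.
If $\sum_j\mathbb{E}\,Y_jY_j^{T}$ and $\sum_j\mathbb{E}\,Y_j^{T}Y_j$ have norm at most $\sigma^2$, then for every $\tau>0$,
\begin{equation}\label{bernstein}
\Pr\Bigl(\Bigl\|\sum_jY_j\Bigr\|\geq\tau\Bigr)\leq 2n\exp\Bigl(-\frac{\tau^2/2}{\sigma^2+\tau/3}\Bigr).
\end{equation}

\begin{lemma}\label{sparse_block}
Let $0<\eta<1$ and $M\geq 3$.
There are arbitrarily large numbers $D$ for which some block $B=(H,<_1,<_2)$ has the following properties.
\begin{enumerate}
\item[(1)] The girth of $H$ is greater than $M$.
\item[(2)] All degrees of $H$ lie in $[D/20,D]$.
\item[(3)] The adjacency matrix of $H$ is an $\eta D$-balanced weight.
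\end{enumerate}
\end{lemma}

\begin{proof}
In Lemma \ref{hilbert}, fix $N$ so that $\pi\rho+1\leq 2\eta\rho^2$.
Let $R$ be a large integer, and put $d=R^{1/(2M)}$ and $D=2\rho^2d$.
Extend the two orders of $B_0$ lexicographically to $Z_0\times\{1,\ldots,R\}$, comparing the coordinates in $Z_0$ first.
We form a random graph on this set by joining $(z,j)$ and $(z',j')$ with probability $a_0(z,z')\,d/R$, independently for all pairs.
Each of the following three events has probability tending to $1$ as $R\rightarrow\infty$.

First, the adjacency matrix $a$ is $\eta D$-balanced.
Indeed, let $J$ be the $R\times R$ matrix with all entries $1/R$, which is an orthogonal projection.
Since $a_0$ has zero diagonal, the expectations of $a$, $u$, $v$, $b$ are the Kronecker products of the corresponding matrices for $a_0$ with $dJ$.
Each of the four matrices is a sum of independent terms, one for each possible edge.
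Apply \eqref{bernstein} to the centered terms, with $\sigma^2=\rho^2d$ and $\tau=d$.
With probability tending to $1$, all four matrices differ from their expectations by at most $d$ in norm.
Then $a$ is $(\pi\rho+1)d$-balanced, and $(\pi\rho+1)d\leq\eta D$.

Second, all degrees lie in $[D/9,D]$.
This follows from Chernoff's inequality and a union bound, because the expected degrees lie in $[D/8,D/2]$ and $D$ grows like a power of $R$.

Third, there are at most $R^{2/3}$ cycles of length at most $M$.
This follows from Markov's inequality, because their expected number is at most $\sum_{j\leq M}(N^2d)^j=O(R^{1/2})$.

Take a graph with these three properties, and delete one vertex from each cycle of length at most $M$.
For large $R$, the average degree is still at least $D/10$.
By repeatedly deleting vertices of degree less than $D/20$, we reach a non-empty induced subgraph $H$ satisfying (1) and (2).
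Being $\eta D$-balanced is inherited by principal submatrices, so (3) holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_girth}]
Put $\eta=10^{-50}$.
Take a block $B$ from Lemma \ref{sparse_block} with $D$ so large that
\begin{equation}\label{large_D}
(\eta D)^{9/10}\geq 8D^{7/8}\qquad\text{and}\qquad D\geq 6^{30}.
\end{equation}
Let $k=|Z|$, so that $k\geq D/20$.
The block is now fixed, and $t$ will tend to infinity.
We write $n=k^t$ and $\Lambda=\Lambda_t(B)$.

\begin{claim}\label{dense}
Every $U\subset Z^t$ with $|U|\geq 2^{-t}n$ contains a vertex which has at least $D^{7t/8}$ neighbors in $U$ with respect to $\Lambda$.
\end{claim}

\begin{proof}
Let $a$ be the adjacency matrix of $H$ divided by $\eta D$.
This is a $1$-balanced weight.
Let $P_t$ be the matrix \eqref{def_P}, and put $Q=(I+a)^{\otimes t}$.
The row sums of $I+a$ lie between $1/(20\eta)$ and $2/\eta$.
By Proposition \ref{positivity} and the Cauchy--Schwarz inequality for $Q$,
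\[
\langle P_t\one_U,\one_U\rangle\geq\langle Q\one_U,\one_U\rangle\geq\frac{\langle Q\one_U,\one\rangle^2}{\langle Q\one,\one\rangle}\geq(800\eta)^{-t}\,\frac{|U|^2}{n}\geq(1600\eta)^{-t}|U| .
\]

Write $P_t=P'+P''$, where $P'$ retains the entries with $|\Delta(x,y)|\geq 9t/10$ and $P''$ retains the others.
In any row of $P_t$, the entries with $\Delta(x,y)=S$ sum to at most $w(S)(2/\eta)^{|S|}$.
By \eqref{total_weight}, the row sums of $P''$ are at most $\kappa^t$, where $\kappa=8\eta^{-9/10}$.
Our choice of $\eta$ gives $(1600\eta)^{-1}\geq 2\kappa$, and hence
\[
\langle P'\one_U,\one_U\rangle\geq\bigl((2\kappa)^t-\kappa^t\bigr)|U|\geq|U| .
\]
On the other hand, $P'$ is supported on the edges of $\Lambda$.
By \eqref{total_weight} and \eqref{large_D}, each of its entries is at most $4^t2^t(\eta D)^{-9t/10}\leq D^{-7t/8}$.
Thus the subgraph induced by $U$ has average degree at least $D^{7t/8}$.
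\end{proof}

Choose a random set $W\subset Z^t$ by including each vertex independently with probability $\theta=D^{-4t/5}$.
Put $r=6\cdot 2^{-t}\theta n$.
Since $k\geq D/20$, both $\theta n$ and $r$ tend to infinity exponentially in $t$.

\begin{claim}\label{independent}
With probability tending to $1$, every subset of $W$ which is independent in $\Lambda$ has at most $2r$ elements.
\end{claim}

\begin{proof}
Fix a total order on $Z^t$.
Given an independent set $X$ of $\Lambda$, start with $U=Z^t$ and $F=\emptyset$, and repeat the following step as long as $|U|\geq 2^{-t}n$.
Let $x$ be the first vertex of maximal degree in the subgraph induced by $U$.
If $x\in X$, add $x$ to $F$, and remove $x$ and its neighbors from $U$.
If $x\notin X$, remove only $x$ from $U$.

At the end we have $X\subset F\cup U$ and $|U|<2^{-t}n$.
Claim \ref{dense} shows that $|F|\leq f$, where $f=nD^{-7t/8}$.
The final set $U$ is determined by $F$, since the procedure runs in the same way with $F$ in place of $X$.
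Hence at most $(n+1)^f$ sets $U$ arise.

For each of them, $|U\cap W|$ is a binomial random variable of mean at most $r/6$.
By Chernoff's inequality, it is at least $r$ with probability at most $2^{-r}$.
Now $f/r=(2D^{-3/40})^t/6$ decays exponentially, while $\log(n+1)=O(t)$.
Therefore $(n+1)^f2^{-r}\rightarrow 0$.
With probability tending to $1$, every independent set $X$ thus satisfies $|X\cap W|\leq f+r\leq 2r$.
\end{proof}

\begin{claim}\label{cycles}
With probability tending to $1$, the set $W$ contains at most $\theta n/4$ cycles of $H^{\boxtimes t}$ of length at most $M$.
\end{claim}

\begin{proof}
Let $3\leq j\leq M$.
Each coordinate of a cycle of length $j$ in $H^{\boxtimes t}$ is a closed walk in $H$ with $j$ steps, in which pauses are allowed.
Since the girth of $H$ is greater than $j$, this walk lifts to a closed walk in the universal covering tree.
Each step of the lift pauses, moves towards the starting point, or moves away from it.
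At most $j/2$ steps are of the last kind, and each of these has at most $D$ choices.
So there are at most $k\,3^jD^{j/2}$ such walks.
The expected number of cycles of length $j$ in $W$ is then at most
\[
\theta^j\,n\,(3^jD^{j/2})^t=\theta n\,\bigl(3^jD^{(8-3j)/10}\bigr)^t\leq\theta n\,(3D^{-1/30})^{jt}\leq 2^{-jt}\theta n ,
\]
where we used $j\geq 3$ and \eqref{large_D}.
Summing over $j$ and applying Markov's inequality proves the claim.
\end{proof}

For large $t$ there is a set $W$ which satisfies the conclusions of Claims \ref{independent} and \ref{cycles} and has at least $3\theta n/4$ elements.
Delete one vertex from each cycle of $H^{\boxtimes t}$ in $W$ of length at most $M$, and call the remaining set $W'$.
Then $W'$ induces a subgraph of $H^{\boxtimes t}$ of girth greater than $M$.
The subgraph of $\Lambda$ induced by $W'$ has chromatic number at least
\[
\frac{|W'|}{2r}\geq\frac{\theta n}{4r}=\frac{2^t}{24}.
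\]

Finally, for large $g$ put $t=\lfloor g/(2k^2)\rfloor$.
Let $\Gamma$ be the subgraph of $\cC(S_{g,p})$ induced by the curves $\gamma_x$ ($x\in W'$) of Proposition \ref{realization}.
Part (1) of that proposition gives $\chi(\Gamma)\geq 2^t/24$, and part (2) shows that the girth of $\Gamma$ is greater than $M$.
The theorem follows with $c_M=2^{1/(4k^2)}$.
\end{proof}

\section{Right-angled Artin subgroups of mapping class groups}\label{raag_section}

The {\it clique graph} of $\cC(S_g)$ has the non-empty cliques of $\cC(S_g)$ as its vertices, two of them being adjacent when their union is a clique.
Kim--Koberda \cite{Kim-Koberda14} proved that if $A(\Gamma)$ embeds in $\Mod(S_g)$, then $\Gamma$ is isomorphic to an induced subgraph of this clique graph.

\begin{proof}[Proof of Corollary \ref{raag_corollary}]
Let $\Gamma$ be the graph given by Theorem \ref{main_girth} for $p=0$.
Koberda's theorem embeds $A(\Gamma)$ in $\Mod(S_g)$ by powers of Dehn twists.
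Hence $c_M^g\leq N^{\mathrm{tw}}_M(g)\leq N_M(g)$.
It remains to prove the upper bounds.

(1) Suppose that an embedding of $A(\Gamma)$ sends each vertex to a power of a Dehn twist.
Distinct vertices give distinct curves, because they have no common non-trivial power.
Adjacent vertices give disjoint curves, because their images commute.
Thus $\Gamma$ is a subgraph of $\cC(S_g)$, and \eqref{GGV} applies.

(2) Color $\cC(S_g)$ with $g\cdot 4^g$ colors, and assign to each clique the set of colors of its vertices.
If the union of two distinct cliques is a clique, then its vertices have distinct colors, so the two cliques receive different sets.
A clique has at most $3g-3$ vertices.
We therefore obtain a proper coloring of the clique graph with at most $(g\cdot 4^g+1)^{3g-3}$ colors, and the theorem of Kim--Koberda completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCG18}
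E.~A.~Bering IV, G.~Conant and J.~Gaster, {\it On the complexity of finite subgraphs of the curve graph}, Osaka J. Math. {\bf 55} (2018), 795--808.

\bibitem{BBF15}
M.~Bestvina, K.~Bromberg and K.~Fujiwara, {\it Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 122} (2015), 1--64.

\bibitem{BLM83}
J.~S.~Birman, A.~Lubotzky and J.~McCarthy, {\it Abelian and solvable subgroups of the mapping class groups}, Duke Math. J. {\bf 50} (1983), 1107--1120.

\bibitem{CMM07}
M.~Charikar, K.~Makarychev and Y.~Makarychev, {\it On the advantage over random for maximum acyclic subgraph}, Proc. 48th IEEE Symposium on Foundations of Computer Science (2007), 625--633.

\bibitem{Erdos59}
P.~Erd\H{o}s, {\it Graph theory and probability}, Canad. J. Math. {\bf 11} (1959), 34--38.

\bibitem{Farb-Margalit12}
B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

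\bibitem{GGV18}
J.~Gaster, J.~E.~Greene and N.~G.~Vlamis, {\it Coloring curves on surfaces}, Forum Math. Sigma {\bf 6} (2018), e17.

\bibitem{Katayama-Kuno18}
T.~Katayama and E.~Kuno, {\it The RAAGs on the complement graphs of path graphs in mapping class groups}, arXiv:1804.03470.

\bibitem{Katayama-Kuno22}
T.~Katayama and E.~Kuno, {\it On virtual embeddings of braid groups into mapping class groups of surfaces}, arXiv:2203.14587.

\bibitem{Kim-Koberda14}
S.~Kim and T.~Koberda, {\it An obstruction to embedding right-angled Artin groups in mapping class groups}, Int. Math. Res. Not. IMRN (2014), 3912--3918.

\bibitem{Kleitman-Winston82}
D.~J.~Kleitman and K.~J.~Winston, {\it On the number of graphs without $4$-cycles}, Discrete Math. {\bf 41} (1982), 167--172.

\bibitem{Koberda12}
T.~Koberda, {\it Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups}, Geom. Funct. Anal. {\bf 22} (2012), 1541--1590.

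\bibitem{Lovasz79}
L.~Lov\'asz, {\it On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory {\bf 25} (1979), 1--7.

\bibitem{Tropp12}
J.~A.~Tropp, {\it User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. {\bf 12} (2012), 389--434.

\end{thebibliography}

\end{document}
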